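\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Zg}{\operatorname{Zg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Ga}{\Gamma}
\newcommand{\tw}[2]{{}^{#1}\!#2}

\begin{document}

\title{Frobenius morphisms and the Ziegler spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deng and Du proved that, for a Frobenius morphism $F$ on an algebra $A$ over
$\overline{\mathbb F}_q$, the finite dimensional indecomposable $A^F$-modules
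correspond to the finite $F$-orbits of finite dimensional indecomposable
$A$-modules. We extend this correspondence to indecomposable pure-injective
modules. For every algebra of countable dimension, the Ziegler spectrum of $A^F$
is the quotient of that of $A$ by the Galois group, once topologically
indistinguishable points are identified. No identification is needed for
$A$-modules with a uniserial pp-pair. A class of indistinguishable points
consists of $F$-periodic modules exactly when the class is periodic and has such
a pair. For finite dimensional $A$, the correspondence is a bijection on the
modules with a minimal pair, which include all indecomposable
$\Sigma$-pure-injective modules, if and only if $A$ is tame. In that case we also
describe their endomorphism rings modulo the radical.
\end{abstract}

\maketitle

\begin{center}CONTENTS\end{center}
\begin{itemize}
\item[1.] Introduction
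\item[2.] Coherent functors and pure-injective modules
\item[3.] Folding the Ziegler spectrum
\item[4.] Serial modules and their descent
\item[5.] $F$-periodic pure-injective modules
\item[6.] Endomorphism rings over tame algebras
\item[7.] Descent and representation type
\end{itemize}

\section{Introduction}

Let $A$ be an algebra over the algebraic closure $k$ of $\Fq$, and let $F$ be a
Frobenius morphism on $A$. Deng and Du \cite[Theorem 5.1]{DD} showed that each
finite dimensional indecomposable module $X$ over the fixed point algebra $A^F$
arises from a finite orbit $M,M^{[1]},\dots,M^{[r-1]}$ of indecomposable
$A$-modules under Frobenius twisting, and that $\End X/\rad\End X$ is then
$\mathbb F_{q^r}$. If $A$ is finite dimensional, all orbits of finite dimensional
modules are finite and one obtains a bijection. On this basis they folded the
Auslander--Reiten quiver and studied species over finite fields.

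Base field extension has been examined from several other sides. Jensen and
Lenzing \cite{JL} treated finite representation type, and Kasjan \cite{Ka1}
almost split sequences. Recent work deals with $\tau$-tilting theory \cite{BHK}
and with residue degrees and counting polynomials for species \cite{Fei}. For
infinite dimensional modules, the closest work known to us is that of Kasjan
\cite{Ka2}, M\'endez and P\'erez \cite{MP}, and P\'erez \cite{Pe}. It compares
generic modules before and after an algebraic extension, and is confined to
modules of finite length over their endomorphism rings.

A much larger class is that of the indecomposable pure-injective modules, or
\emph{points}, which form the Ziegler spectrum $\Zg A$ \cite{Zi}. When $A$ is
finite dimensional, the isolated points are the finite dimensional
indecomposables, and the others include the Pr\"ufer, adic and generic modules.
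The method of \cite{DD} does not reach these. Lang's theorem is not available,
and $X\otimes k$ need not be pure-injective. We work instead with restriction of
scalars and with the lattices of definable subgroups.

Let $\Ga=\Gal(k/\Fq)$, and write $\sim$ for topological indistinguishability.
Call a point \emph{serial} if the definable subgroups of some non-zero pp-pair
form a chain on it, and \emph{minimal} if this chain can be taken of length one.
All indecomposable $\Sigma$-pure-injective modules, and in particular all finite
dimensional and all generic ones, are minimal. We prove the following.

\begin{itemize}
\item[(I)] Restriction of scalars induces a homeomorphism
$(\Zg A/{\sim})/\Ga\cong\Zg A^F/{\sim}$ (Theorem \ref{fold}).
\item[(II)] Every serial point $M$ of $A$ lies over a unique point $X$ of $A^F$,
and the points over $X$ form the $\Ga$-orbit of $M$. If $M$ has $F$-period $r$,
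the field of constants of the centre of $\End X/\rad\End X$ is
$\mathbb F_{q^r}$ (Theorem \ref{serial}).
\item[(III)] All points equivalent to $M$ are $F$-periodic if and only if $M$ is
serial and $M^{[r]}\sim M$ for some $r\ge1$ (Theorem \ref{period}). If $A$ has no
superdecomposable pure-injective module, all $F$-orbits are finite and
$\Zg A^F\cong\Zg A/\langle F\rangle$ (Corollary \ref{whole}).
\item[(IV)] A finite dimensional $A$ is tame if and only if (II) gives a
bijection between the $\Ga$-orbits of minimal points of $A$ and the minimal
points of $A^F$ (Theorem \ref{main}). If $A$ is tame, then for every serial point
$X$ of $A^F$ the ring $\End X/\rad\End X$ is a subfield of $k$, or $X$ is generic
and this ring is a finite dimensional central division algebra over some
$\mathbb F_{q^r}(t)$ (Theorem \ref{schur}).
\end{itemize}

Statement (II) contains the correspondence of \cite{DD} and removes its
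periodicity hypothesis, while (III) and (IV) determine where periodicity and
surjectivity hold. We do not prove that the orbits in (IV) are always finite.
This is left as a conjecture.

Section 2 collects the facts on purity that we use. Statements (I), (II) and
(III) are proved in \S\S3, 4 and 5. Section 6 contains a form of Schur's lemma
for serial modules over tame algebras, based on Crawley-Boevey's work \cite{CB1}.
The proof of (IV) is completed in \S7.

{\it Throughout, $A$ is a $k$-algebra of at most countable dimension with a
Frobenius morphism $F$, and $B=A^F$. Thus $A=B\otimes k$, the group $\Ga$ acts on
the second factor, and $F$ acts as its standard topological generator. Unadorned
tensor products are over $\Fq$. The letters $L,L'$ denote finite extensions of
$\Fq$ in $k$, and $B_L=B\otimes L$, $\Ga_L=\Gal(k/L)$. Modules are left modules of
arbitrary dimension. The twist $\tw gM$ is $M$ with $a$ acting as $g^{-1}(a)$, and
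$M^{[r]}=\tw{F^r}M$. Tame algebras include the representation-finite ones.}

\section{Coherent functors and pure-injective modules}

Let $R$ be a countable ring. A \emph{coherent functor} is an additive functor
from $R$-modules to abelian groups which commutes with products and direct
limits. Equivalently, it is a quotient of two pp-formulas. These functors form an
abelian category $\mathcal F(R)$ on which evaluation at a module is exact. It has
countably many isomorphism classes, each with countably many subobjects. Functors
and subfunctors are coherent unless we say otherwise.

The \emph{definable subgroups} of $G(N)$ are the groups $\phi(N)$ for subfunctors
$\phi\subseteq G$. They form a lattice of $\End N$-submodules. The \emph{type} of
$x\in G(N)$ is the set of those $\phi$ with $x\in\phi(N)$. Two modules are
\emph{equivalent}, written $N\sim N'$, if the same functors vanish on them. In
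that case their lattices of definable subgroups agree.

A \emph{point} of $R$ is an indecomposable pure-injective module $X$, taken up to
isomorphism. The ring $\End X$ is local, and we put $D_X=\End X/\rad\End X$. The
sets $(G)=\{X\mid G(X)\ne0\}$ are a basis of open sets of $\Zg R$. We need the
following facts; see \cite[\S\S3,4]{Zi} and \cite[Chapters 4, 5, 10, 12]{Pr}.

\begin{itemize}
\item[(Z1)] Every module $N$ has a closed support $\supp N$ such that $G(N)\neq0$
if and only if $(G)$ meets $\supp N$. The support of a point $X$ is its closure
$\overline X$.
\item[(Z2)] If $N'$ is pure-injective and the type of $x\in G(N)$ is contained in
that of $y\in G(N')$, then some homomorphism $N\to N'$ sends $x$ to $y$. Two
points with non-zero elements of the same type are isomorphic.
\item[(Z3)] Let $p$ be a proper filter of definable subgroups of $G(N)$. Suppose
that for any $\chi_1,\chi_2\notin p$ there is $\phi\in p$ with
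$(\phi\cap\chi_1)+(\phi\cap\chi_2)\notin p$. Then $p$ is the type of an element
of $G(P)$ for a point $P\in\supp N$. If $N$ is pure-injective and $x\in G(N)$ has
type $p$, one may take for $P$ a direct summand of $N$ with $x\in G(P)$, the
\emph{hull} of $x$.
\item[(Z4)] If $X$ is a point, any non-zero $x\in G(X)$ and $y\in H(X)$ are
\emph{linked}: there is $\rho\subseteq G\oplus H$ with $(x,y)\in\rho(X)$ and
$(x,0)\notin\rho(X)$. Thus $\rho$ identifies a subquotient of $G$ with one of
$H$, and $x$ and $y$ have the same non-zero image in it.
\item[(Z5)] In the endomorphism ring of a pure-injective module, idempotents lift
modulo the radical. An \emph{endofinite} module, that is, one of finite length
over its endomorphism ring, is pure-injective and is a direct sum of endofinite
points. The endomorphism rings of these points have nilpotent radical \cite{CB2}.
\end{itemize}

We often use that a direct summand of $\bigoplus N_i$ with local endomorphism
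ring is isomorphic to a direct summand of some $N_i$. For a relation $\rho$, we
write $\rho[\chi]$ and $\rho^{-1}[\chi]$ for the image and the inverse image of
$\chi$.

Fix $N$ and $G$. A \emph{condition} is a pair $(\phi,\psi)$ of definable
subgroups of $G(N)$ with $\psi\subsetneq\phi$. A condition $(\phi',\psi')$
\emph{refines} it if $\phi'\subseteq\phi$ and $\phi'\cap\psi\subseteq\psi'$. For
$P\in\supp N$, an element of $G(P)$ \emph{satisfies} $(\phi,\psi)$ if it lies in
$\phi(P)\setminus\psi(P)$. The following lemma goes back to Ziegler \cite{Zi} and
Herzog \cite{He}.

\begin{lem}\label{baire}
\begin{itemize}
\item[(a)] If $(\phi_n,\psi_n)$, $n\ge1$, are successive refinements, then some
element of $G(P)$, for some $P\in\supp N$, satisfies all of them.
\item[(b)] Let $N\neq0$. Countably many sets $(H_n)$, each of which meets
$\supp N$ in a dense subset, have a common point in $\supp N$. In particular, an
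irreducible support is the closure of a point.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\phi_m\cap\psi_n\subseteq\psi_m$ for $m\ge n$. So the filter
generated by the $\phi_n$ contains no $\psi_n$. Extend it to a filter $p$ which is
maximal with this property. If $\chi_1,\chi_2\notin p$, there are $\phi\in p$ and
$n$ such that $\phi\cap\chi_1$ and $\phi\cap\chi_2$ both lie in $\psi_n$. Now
apply (Z3).

(b) Given a condition, choose a point of $\supp N$ in $(\phi/\psi)\cap(H_n)$. By
(Z4) there is a refinement $(\phi',\psi')$ such that $\phi'/\psi'$ is a
subquotient of $H_n$. Do this for $n=1,2,\dots$ and apply (a).
\end{proof}

\section{Folding the Ziegler spectrum}

A functor on $B_L$-modules is also a functor on $A$-modules, by restriction, and
we then say that it is \emph{defined over $L$}. A pp-formula has finitely many
coefficients, so any finite set of functors and morphisms in $\mathcal F(A)$ is
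defined over some $L$. Inclusions between pp-formulas over $B_L$ can be tested on
$A$-modules, since $Y$ is a direct summand of $Y\otimes_Lk$. The group $\Ga$ acts
on functors by $(\tw gG)(\tw gM)=G(M)$.

For $G\in\mathcal F(B_L)$ define $\widetilde G\in\mathcal F(B)$ by
$\widetilde G(X)=G(X\otimes L)$. If $M$ is a module over $A$ or $B_L$, then
\[
M\otimes L\cong\bigoplus_{g\in\Ga/\Ga_L}\tw gM\ \text{ over }B_L,
\qquad\text{so that}\qquad
\widetilde G(M)\cong\bigoplus_{g\in\Ga/\Ga_L}G(\tw gM).
\]

If $G$ is defined over $L$, then so is every $\Ga_L$-invariant subfunctor $\phi$
of $G$. Indeed, let $\phi$ be defined over $L'\supseteq L$ and put
$\phi_0(Y)=G(Y)\cap\phi(Y\otimes_LL')$. By Galois descent for subspaces, $\phi$
and $\phi_0$ agree on all modules $Y\otimes_LL'$. Every $B_{L'}$-module is a
direct summand of one of these.

The results of this section and the next may be applied with $(B_L,L)$ in place
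of $(B,\Fq)$. We begin with finite extensions, where the argument is the usual
one of Clifford theory.

\begin{lem}\label{cliff}
Let $X$ be a point of $B$. There are pairwise non-isomorphic points
$Y_1,\dots,Y_s$ of $B_L$, forming one $\Ga$-orbit, and an integer $m=m_X(L)$ such
that
\[
X\otimes L\cong(Y_1\oplus\cdots\oplus Y_s)^m,\qquad
D_X\otimes L\cong\prod_{i=1}^sM_m(D_{Y_i}).
\]
Each $Y_i|_B$ is a finite direct sum of copies of $X$. Every point of $B_L$ arises
in this way from exactly one $X$.
\end{lem}

\begin{proof}
The module $X\otimes L$ is pure-injective with endomorphism ring
$\End X\otimes L$. Modulo its radical this ring is the semisimple ring
$D_X\otimes L$, whose simple factors are permuted transitively by $\Ga$. Lifting
idempotents gives the decomposition, and
$(X\otimes L)|_B\cong X^{[L:\Fq]}$ gives the restrictions.

If $Y$ is a point of $B_L$, then $Y\otimes L$ is a sum of $[L:\Fq]$ points. Hence
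$Y|_B$ is a finite sum of points, and $Y$ is a summand of $X\otimes L$ for one of
these points $X$. It is unique because $Y|_B$ determines it.
\end{proof}

\begin{lem}\label{conj}
Let $Y,Y'$ both be points of $A$, or both of $B_L$, and suppose that
$Y|_B\sim Y'|_B$. Then $Y'\sim\tw gY$ for some $g\in\Ga$. If moreover
$Y'\in\overline Y$, then $Y'\sim Y$.
\end{lem}

\begin{proof}
First suppose that $Y\in\overline{\tw hY}$. For any functor $H$, if $H$ is
non-zero on $\tw{h^j}Y$ then it is non-zero on $\tw{h^{j+1}}Y$. Since $H$ is
defined over a finite field, this property is periodic in $j$. Hence
$Y\sim\tw hY$.

If $H(Y')\ne0$, then $\widetilde H(Y)\neq0$. So
$\{g\mid H(\tw gY)\ne0\}$ is a non-empty closed subset of $\Ga$. These subsets
have the finite intersection property, because the sets $(H)$ form a basis of
neighbourhoods of $Y'$. By compactness $Y'\in\overline{\tw gY}$ for some $g$. In
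the same way $\tw gY$ lies in the closure of a conjugate of $Y'$. Both assertions
now follow from the first paragraph.
\end{proof}

\begin{thm}\label{fold}
For every point $M$ of $A$ there is a point $X$ of $B$ with $M|_B\sim X$. The rule
$M\mapsto X$ induces a homeomorphism
\[
(\Zg A/{\sim})/\Ga\ \longrightarrow\ \Zg A^F/{\sim}.
\]
\end{thm}

\begin{proof}
Let $G_1,G_2\in\mathcal F(B)$ be non-zero on $M$. By (Z4) they have a common
subquotient $H$ over some $B_L$ with $H(M)\ne0$. Then $\widetilde H$ is non-zero
on $M$, and it is a subquotient of $\widetilde G_i=G_i^{[L:\Fq]}$ for $i=1,2$. So
$\supp(M|_B)$ is irreducible, and $X$ exists by Lemma \ref{baire}(b). By Lemma
\ref{conj}, the induced map on orbits is injective.

Next let $X$ be any point of $B$, and let $C=\supp(X\otimes k)$. This set is
$\Ga$-stable. We claim that $(G)\cap C$ is dense in $C$ whenever
$G\in\mathcal F(B)$ and $G(X)\neq0$. Suppose that $(H)$ meets $C$, where
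$H\in\mathcal F(A)$. Then $\widetilde H(X)\ne0$, so $G$ and $\widetilde H$ have a
common subquotient $G'$ with $G'(X)\neq0$. Choose $M\in C\cap(G')$. Some
conjugate of $M$ lies in $C\cap(G)\cap(H)$, which proves the claim. By Lemma
\ref{baire}(b), some $M\in C$ lies in all these sets $(G)$. Then $M|_B\sim X$, so
the map is surjective.

Finally, the inverse image of $(G)$ is $(G)$, and the image of $(H)$ is
$(\widetilde H)$. Thus the map is continuous and open.
\end{proof}

\section{Serial modules and their descent}

\begin{defn}
A functor $G$ is \emph{serial on} $N$ if $G(N)\neq0$ and its definable subgroups
form a chain. It is \emph{simple on} $N$ if this chain is $0\subsetneq G(N)$. A
point is \emph{serial}, respectively \emph{minimal}, if some functor is serial,
respectively simple, on it.

A point $M$ of $A$ \emph{lies over} a point $X$ of $B$, and $X$ \emph{lies under}
$M$, if $X$ is a direct summand of $M|_B$ and $X\sim M|_B$.
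\end{defn}

Being serial or minimal depends only on the equivalence class. By (Z2), a minimal
point is the only point in its class, and if $G$ is simple on a point $X$ then
$G(X)$ is a simple $\End X$-module. A $\Sigma$-pure-injective point is minimal,
since its definable subgroups satisfy the descending chain condition. For finite
dimensional modules, $M$ lies over $X$ exactly when $M$ is a summand of
$X\otimes k$, as in \cite{DD}.

\begin{lem}\label{chain}
Let $G$ be defined over $L$ and serial on the $A$-module $N$. Then every
subfunctor of $G$ agrees on $N$ with one defined over $L$. Consequently, points
$M,M'\in\supp N$ are isomorphic if there are non-zero elements of $G(M)$ and
$G(M')$ with the same type over $B_L$.
\end{lem}

\begin{proof}
Let $\phi_1,\dots,\phi_n$ be the $\Ga_L$-conjugates of $\phi\subseteq G$, and put
\[
\sigma_j=\sum_{|I|=j}\ \bigcap_{i\in I}\phi_i\qquad(1\le j\le n).
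\]
Each $\sigma_j$ is $\Ga_L$-invariant, hence defined over $L$. The groups
$\phi_i(N)$ form a chain, and $\sigma_j(N)$ is the $j$-th largest of them. So
$\phi(N)=\sigma_j(N)$ for some $j$. The same equality holds on every point of
$\supp N$, and the last assertion follows from (Z2).
\end{proof}

\begin{thm}\label{serial}
Let $M$ be a serial point of $A$, and let $\Ga_M$ be the stabilizer in $\Ga$ of
its isomorphism class.
\begin{itemize}
\item[(a)] $M$ lies over exactly one point $X$ of $A^F$. This point is serial, and
it is minimal if $M$ is.
\item[(b)] The points lying over $X$ are precisely the conjugates $\tw gM$,
$g\in\Ga$.
\item[(c)] Every point equivalent to $X$ lies under a point equivalent to $M$.
\item[(d)] The group $\Ga_M$ is closed, and the algebraic closure of $\Fq$ in the
centre of $D_X$ is isomorphic to $k^{\Ga_M}$. If $M$ has $F$-period $r$, this
field is $\mathbb F_{q^r}$ and the $\Ga$-orbit of $M$ is
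$\{M,M^{[1]},\dots,M^{[r-1]}\}$.
\end{itemize}
\end{thm}

\begin{proof}
Let $G$ be serial on $M$ and defined over $L$. Take $0\ne x\in G(M)$ and
$L'\supseteq L$. By (Z3), $x$ has a hull $Y_{L'}(x)$ in the pure-injective module
$M|_{B_{L'}}$. By Lemma \ref{cliff}, the restriction of $Y_{L'}(x)$ to $B_L$ is a
sum of copies of $Y_L(x)$.

Any two non-zero $x,x'\in G(M)$ are linked by a functor defined over some $L'$.
Their common image in a subquotient shows, by (Z2), that
$Y_{L'}(x)\cong Y_{L'}(x')$. So $Y=Y_L(x)$ does not depend on $x$. Now let
$H\in\mathcal F(B_L)$ with $H(M)\ne0$. Linking $x$ to an element of $H(M)$ gives
$H(Y_{L'}(x))\neq0$ for some $L'$, and so $H(Y)\neq0$. Hence $Y\sim M|_{B_L}$.

(a) Let $X$ be the point of $B$ attached to $Y$ by Lemma \ref{cliff}. Then $M$
lies over $X$. Suppose that $M$ also lies over $X'$. As $X'\otimes L$ is a summand
of $\bigoplus\tw gM$, some indecomposable summand $Y'$ of $X'\otimes L$ is a
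summand of $M|_{B_L}$. Thus $Y'\in\overline Y$, and $Y'\sim Y$ by Lemma
\ref{conj}. Therefore $Y'$ is the hull of a non-zero element of $G(M)$. This gives
$Y'\cong Y$ and $X'\cong X$.

By Lemma \ref{conj}, some functor is non-zero on $Y$ and vanishes on all
conjugates of $Y$ which are not equivalent to $Y$. By (Z4) we may replace $G$ by
a subquotient with this property. Over $B_L$, the functor $\widetilde G$ is then a
sum of $[L:\Fq]$ functors, each serial or zero on $Y$. So no subquotient of
$\widetilde G$ is a direct sum of more than $[L:\Fq]$ functors which are non-zero
on $Y$. If $X$ were not serial, every functor non-zero on $X$ would have a
subquotient which is a sum of two such functors, hence of arbitrarily many. As
$X\sim Y|_B$, this is a contradiction. If $G$ is simple on $M$, the definable
subgroups of $\widetilde G(X)$ form a lattice of finite length, so $X$ is minimal.

(b) The conjugates of $M$ lie over $X$. Let $M'$ lie over $X$. By Theorem
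\ref{fold} it is serial. Enlarging $L$ if necessary, we obtain a point $Y'$ for
$M'$ as above, and $Y'$ is conjugate to $Y$ by (a) and Lemma \ref{cliff}. After
twisting $M'$ we may assume that $Y'\cong Y$. After a further twist by an element
of $\Ga_L$ we may assume that $M'\sim M$, by Theorem \ref{fold} for $B_L$. Both
modules now have $Y$ as a summand over $B_L$, so $M'\cong M$ by Lemma \ref{chain}.

(c) Let $X'\sim X$. By Lemmas \ref{cliff} and \ref{conj}, $X'\otimes L$ has a
summand $Y'\sim Y$. By Lemma \ref{chain}, the definable subgroups of $G(Y')$ and
of $G(M)$ form the same chain. So the type of a non-zero $y\in G(Y')$ is a proper
filter in the chain of $G(M)$. By (Z3) it is realized in a point
$M'\in\overline M$. Then $Y'$ is a summand of $M'|_{B_L}$. Hence $M'$ lies over
$X'$, and $M'\sim M$ by Lemma \ref{conj}.

(d) The stabilizer $\Ga'$ of the equivalence class of $M$ is closed, since every
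functor is defined over a finite field. By Lemma \ref{chain} we have
$\Ga'\cap\Ga_L\subseteq\Ga_M\subseteq\Ga'$. So $\Ga_M$ is closed.

Let $L'\supseteq L$. By (a) and (b) for $B_{L'}$, the stabilizer of $Y_{L'}(x)$ is
$\Ga_M\Ga_{L'}$. By Lemma \ref{cliff}, the ring $D_X\otimes L'$ therefore has
$[k^{\Ga_M}\cap L':\Fq]$ simple factors. This number is also $[Z\cap L':\Fq]$,
where $Z\subseteq k$ is a copy of the algebraic closure of $\Fq$ in the centre of
$D_X$. Hence $Z=k^{\Ga_M}$. If $M$ has period $r$, the closed group $\Ga_M$ is the
closure of $\langle F^r\rangle$.
\end{proof}

For instance, the non-periodic two-dimensional module of \cite[Example 4.6]{DD} is
minimal. Its orbit therefore corresponds to an infinite dimensional point of
$A^F$.

We next determine which minimal points of $B$ are obtained.

\begin{prop}\label{image}
A minimal point $X$ of $B$ lies under a minimal point of $A$ if and only if the
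integers $m_X(L)$ of Lemma \ref{cliff} are bounded. This holds whenever $D_X$ is
finite dimensional over its centre.
\end{prop}

\begin{proof}
Let $G$ be simple on $X$. Then $G(X)\cong D_X$, so $G(X\otimes L)$ is the regular
$D_X\otimes L$-module. Hence
\begin{equation}\label{len}
G(Y)\text{ has length }m_X(L)\text{ over }\End Y
\end{equation}
for each indecomposable summand $Y$ of $X\otimes L$.

Suppose that the $m_X(L)$ are bounded, and choose a point $M$ with $M|_B\sim X$.
By Theorem \ref{fold} and Lemma \ref{conj}, each $M|_{B_L}$ is equivalent to such
a $Y$. Every finite chain of definable subgroups of $G(M)$ is defined over some
$L$, so these chains have bounded length. Thus $M$ is minimal. It lies over a
point equivalent to $X$, and that point is $X$.

Conversely, let $M$ lie over $X$, and let $H$ be simple on $M$ and defined over
$L$. For $L'\supseteq L$, the functor $H$ is simple on the point $Y_{L'}$ of
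$B_{L'}$ under $M$. Apply \eqref{len} to $Y_L$ and $H$. It shows that
$Y_L\otimes_LL'$ is multiplicity free, whence $m_X(L')=m_X(L)$. As $m_X$ does not
decrease when the field grows, it is bounded.

If $D_X$ has dimension $e^2$ over its centre, then $m_X(L)\le e$.
\end{proof}

\section{$F$-periodic pure-injective modules}

A point $M$ is \emph{$F$-periodic} if $M^{[r]}\cong M$ for some $r\geq1$. By
\cite[Corollary 4.5]{DD}, all finite dimensional modules over a finite dimensional
algebra have this property. The next theorem shows that seriality is exactly what
is needed to pass from periodicity of a class to periodicity of its members. Its
proof is modelled on Glimm's construction of many representations of a
$C^*$-algebra which is not of type I \cite{Gl}.

\begin{thm}\label{period}
For a point $M$ of $A$ the following are equivalent.
\begin{itemize}
\item[(a)] Every point equivalent to $M$ is $F$-periodic.
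\item[(b)] $M$ is serial, and $M^{[r]}\sim M$ for some $r\ge1$.
\end{itemize}
\end{thm}

\begin{proof}
Assume (b). Let $G$ be serial on $M$ and defined over $L$, and replace $r$ by a
multiple so that $F^r\in\Ga_L$. If $M'\sim M$, then $M'$ and $M'^{[r]}$ lie in
$\overline M$ and coincide over $B_L$. They are isomorphic by Lemma \ref{chain}.

Now assume that $M$ is not serial. We construct a non-periodic point equivalent
to $M$. Let $\mathcal A$ be the quotient of $\mathcal F(A)$ by the functors which
vanish on $M$. This is a $k$-linear abelian category, and the subobjects of $G$ in
it are the definable subgroups of $G(M)$. Every non-zero object has two
incomparable subobjects, hence a subquotient $H_1\oplus H_2$ with $H_1,H_2\ne0$.
By (Z4) it has a subquotient $H\oplus H$ with $H\ne0$.

We use conditions in the forgetful functor $U$, with $N=M$. Fix $g=F^r$, $r\ge1$,
with $\tw gM\sim M$, so that $g$ acts semilinearly on $\mathcal A$. Fix also
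$\rho\subseteq U\oplus U$. Call an element $x$ of a point $P\in\overline M$
\emph{bad} for $(g,\rho)$ if there is a $g$-semilinear automorphism $s$ of $P$ with
$(x,sx)\in\rho(P)$ and $(x,0)\notin\rho(P)$. Note that $s$ maps $\chi(P)$ onto
$(\tw g\chi)(P)$ for every $\chi\subseteq U$.

\smallskip
{\it Claim. Every condition $(\phi,\psi)$ has a refinement which no bad element
satisfies.}

\smallskip
We may replace $\rho$ by $\rho\cap(\phi\oplus\tw g\phi)$. For
$\chi\subseteq\phi$ put
\[
T\chi=\tw{g^{-1}}{(\rho[\chi])},\qquad T'\chi=\rho^{-1}[\tw g\chi].
\]
A bad element of $\chi$ lies in both $T\chi$ and $T'\chi$. A bad element lies in
neither $T0$ nor $T'0$. So if $T0\not\subseteq\psi$, the condition
$(T0,\,T0\cap\psi)$ will do. If $\chi\not\subseteq T\chi+\psi$ for some $\chi$,
the condition $(\chi,\,\chi\cap(T\chi+\psi))$ will do. The same applies to $T'$.
It remains to exclude the case in which
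\begin{equation}\label{stuck}
T0+T'0\subseteq\psi,\qquad
\chi\subseteq T\chi+\psi,\qquad \chi\subseteq T'\chi+\psi
\qquad\text{for all }\chi\subseteq\phi.
\end{equation}
In this case $T'T\psi\subseteq\psi+T'0=\psi$, and taking $\chi=T\psi$ gives
$T\psi\subseteq\psi$. Similarly $T'\psi\subseteq\psi$. Taking $\chi=\phi$, we see
that $\rho$ induces an isomorphism $\theta:\phi/\psi\to\tw g{(\phi/\psi)}$ in
$\mathcal A$. By \eqref{stuck}, $\theta(\chi)=\tw g\chi$ for every subobject
$\chi$ of $\phi/\psi$.

Choose a subquotient $H\oplus H\neq0$ of $\phi/\psi$. Then $\theta$ induces an
isomorphism $H\oplus H\to\tw gH\oplus\tw gH$ which takes the graph of each scalar
$\lambda\in k$ to the graph of $g(\lambda)$. It preserves the two summands and the
diagonal, so it has the form $\theta_0\oplus\theta_0$. Hence it takes the graph of
$\lambda$ to the graph of $\lambda$. As $g\ne1$, this is a contradiction, and the
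claim is proved.

\smallskip
There are countably many pairs $(g,\rho)$ and countably many functors $G$ with
$G(M)\ne0$. Using the claim and (Z4), choose successive refinements
$(\phi_n,\psi_n)$ so that each pair is dealt with at some step and each such $G$
has some $\phi_n/\psi_n$ as a subquotient. Lemma \ref{baire}(a) gives a point
$P\sim M$ and an element $0\neq x\in P$ which is bad for no pair. If
$P^{[r]}\cong P$, then $M^{[r]}\sim M$ and $P$ has an $F^r$-semilinear
automorphism $s$. Linking $x$ to $sx$ shows that $x$ is bad. So $P$ is not
$F$-periodic.
\end{proof}

\begin{cor}\label{whole}
Suppose that $A$ has no superdecomposable pure-injective module. Then every point
of $A$ is serial and $F$-periodic, and lying over induces a homeomorphism
$\Zg A/\langle F\rangle\cong\Zg A^F$.
\end{cor}

\begin{proof}
By Ziegler's theorem for countable rings \cite[\S7]{Zi}, the lattice of
pp-formulas of $A$ has width. So on every non-zero module some functor is serial.
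Let $M$ be a point, and let $G$, defined over $L$, be serial on
$N=\bigoplus_{g\in\Ga}\tw gM$. Replacing $G$ by a conjugate, we may assume that
$G(M)\ne0$. Then $M$ is serial, and $\tw gM\cong M$ for $g\in\Ga_L$ by Lemma
\ref{chain}. The assertion now follows from Theorems \ref{fold} and \ref{serial}.
\end{proof}

The hypothesis holds whenever the Krull--Gabriel dimension of $A$ is defined, for
example for tame hereditary algebras \cite{Ge} and domestic string algebras
\cite{LPP}.

\section{Endomorphism rings over tame algebras}

In this section $A$ is finite dimensional and tame. A \emph{generic} module is an
infinite dimensional endofinite point. We use the following theorem of
Crawley-Boevey \cite{CB1}. For each generic $A$-module $Q$ there are a
localization $R=k[t]_h$ and an $A$-$R$-bimodule $\mathbb M$, free over $R$ of rank
equal to the endolength of $Q$, such that $\mathbb M\otimes_Rk(t)\cong Q$ and
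$\mathbb M\otimes_R-$ preserves indecomposability, isomorphism classes and almost
split sequences. In particular $D_Q=k(t)$. We fix these data for every $Q$.

The next lemma is a generic version of the description of Hom-spaces in
\cite{BDZZ}. We include a proof.

\begin{lem}\label{div}
Let $Q,Q'$ be generic $A$-modules, equal or non-isomorphic, with parameters
$t,t'$. The non-isomorphisms $Q\to Q'$ form a divisible $k[t,t']$-module.
\end{lem}

\begin{proof}
Let $(R,\mathbb M)$ and $(R',\mathbb M')$ be the data for $Q$ and $Q'$, and put
$S=R\otimes_kR'$. For an $R$-module $C$ and an $R'$-module $C'$, the $A$-linearity
of a $k$-linear map $\mathbb M\otimes_RC\to\mathbb M'\otimes_{R'}C'$ is a finite
system of $S$-linear equations. So there is a finitely generated $S$-module
$\mathcal N$ with
\[
\Hom_A(\mathbb M\otimes_RC,\mathbb M'\otimes_{R'}C')\cong
\Hom_S(\mathcal N,\Hom_k(C,C')).
\]
The ring $k(t)\otimes_kk(t')$ is a principal ideal domain. After localizing $R$
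and $R'$ further, we may therefore assume that
$\mathcal N=S^n\oplus\bigoplus_jS/(f_j)$, where each $f_j$ is a power of an
irreducible polynomial involving both variables.

Put $Y_{\lambda,a}=\mathbb M\otimes_RR/(t-\lambda)^a$ and
$Y'_\mu=\mathbb M'\otimes_{R'}R'/(t'-\mu)$. Let $o_j$ be the order of vanishing of
$f_j(t,\mu)$ at $\lambda$. Then
\[
d(a):=\dim\Hom_A(Y_{\lambda,a},Y'_\mu)=na+\sum_j\min(a,o_j).
\]
So $2d(a)-d(a-1)-d(a+1)$ is the number of $j$ with $o_j=a$. By the almost split
sequence starting at $Y_{\lambda,a}$, this number is $1$ if
$Y'_\mu\cong Y_{\lambda,a}$, and $0$ otherwise.

Let $Q\not\cong Q'$. If some $f_j$ occurs, there are infinitely many isomorphisms
$Y'_\mu\cong Y_{\lambda,a}$, with distinct $\lambda$, distinct $\mu$ and bounded
$a$. Their ultraproduct is an isomorphism between a sum of copies of $Q'$ and a
sum of copies of $Q$, which is impossible. So
$\Hom_A(Q,Q')\cong\Hom_k(k(t),k(t'))^n$. This module is divisible, being the
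$k(t')$-dual of a torsion-free module.

Let $Q=Q'$. Then the count shows that there is exactly one $f_j$, namely $t-t'$.
So $\End_AQ$ is the direct sum of a divisible module and a copy of $k(t)$. The
divisible summand maps to zero in $D_Q=k(t)$, which is annihilated by $t-t'$. It
is therefore the radical.
\end{proof}

\begin{thm}\label{schur}
Let $A$ be finite dimensional and tame, and let $X$ be a serial point of $A^F$.
Then one of the following holds.
\begin{itemize}
\item[(a)] $D_X$ is isomorphic to a subfield of $k$.
\item[(b)] $X$ is generic and lies under a generic $A$-module $Q$. The module $Q$
has finite $F$-period $r$, and $D_X$ is a finite dimensional central division
algebra over $\mathbb F_{q^r}(t)$.
\end{itemize}
\end{thm}

\begin{proof}
If $D_X$ is algebraic over $\Fq$, it is commutative by Jacobson's theorem, and (a)
holds. Otherwise choose $u\in\End X$ with transcendental image in $D_X$. Then
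$\Omega=\Fq(u)$ is a subfield of $\End X$. Let $G$ be serial on $X$, take
$0\ne x\in G(X)$, and let $\rho\subseteq G\oplus G$ link $x$ to $ux$.

\smallskip
{\it Step 1. There is an $\Fq$-linear map $c:G(X)\to\Omega$ such that $c(x)=1$
and}
\begin{equation}\label{eig}
c(z)=u\,c(y)\qquad\text{for all }(y,z)\in\rho(X).
\end{equation}
Let $V$ be the union of the definable subgroups of $G(X)$ which do not contain
$x$. As they form a chain, $V$ is an $\Omega$-subspace, and $x\notin V$. Let $\psi$
be one of these subgroups. If $ux\in\rho[\psi]$, then
$x\in\psi+\rho^{-1}[0]\subseteq V$, which is false. So $\rho[V]\subseteq V$, and
$\rho$ induces a partially defined $\Fq$-linear operator on $G(X)/V$. Extend it to
an operator $v$ on the whole space. On the line $\Omega\bar x$, the operator $v$
is multiplication by $u$. This line is thus an injective $\Fq[v]$-submodule, and a
retraction onto it gives $c$.

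\smallskip
{\it Step 2. Approximation by endofinite modules.}
The $B\otimes\Omega$-module $X$ is the union of its submodules of finite dimension
over $\Omega$. So there are such a submodule $W$ and an element $w\in G(W)$ mapping
to $x$, with $(w,uw)\in\rho(W)$.

Next consider the $B\otimes\Omega$-module $X\otimes\Omega$, with $\Omega$ acting on
the second factor. On $B\otimes\Omega$-modules, let $H$ be the cokernel of the map
$\rho\to G$, $(y,z)\mapsto z-uy$. By \eqref{eig}, $c$ induces an $\Omega$-linear
functional on $H(X\otimes\Omega)$. Write $*$ for the $\Omega$-dual. By elementary
duality \cite[\S1.3, \S10.3]{Pr} there is a coherent functor $dH$ with
$H(N)^*\cong dH(N^*)$, naturally in $N$. Since $dH$ commutes with direct limits,
our functional factors through $H(W')$ for a quotient $W'$ of $X\otimes\Omega$ of
finite dimension over $\Omega$. We obtain $c':G(W')\to\Omega$ satisfying
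\eqref{eig} on $\rho(W')$. The composite $W\to X\to W'$ sends $w$ to an element on
which $c'$ takes the value $1$.

Tensor everything with $k$. Then $W_k$ and $W'_k$ are finite dimensional over
$k(u)$, hence endofinite. Define
\[
\tau:\Hom_A(W_k,W'_k)\to k(u),\qquad \tau(f)=c'\bigl(G(f)w\bigr).
\]
As $(G(f)w,G(f)uw)\in\rho(W'_k)$, we have $\tau(fu)=u\,\tau(f)$. Also $\tau$ takes
the value $1$ on the composite $e:W_k\to X\otimes k\to W'_k$.

\smallskip
{\it Step 3. The module $X\otimes k$ has a generic direct summand.}
For an $A$-module $N$, put
\[
\mathcal G(N)=\Hom_A(W_k,N)\big/\{f\mid\tau(f'f)=0\text{ for all }f':N\to W'_k\}.
\]
This defines an additive functor, not necessarily coherent, to $k(u)$-vector
spaces, and $\mathcal G(e)\ne0$. The class of $f$ depends only on $G(f)w$. Hence
$\mathcal G$ commutes with direct sums, and $\mathcal G(N)$ is an
$\End N$-subquotient of $G(N)$. In particular $\mathcal G(N)=0$ if $N$ is finite
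dimensional over $k$. For a generic module $Q$, the space $\mathcal G(Q)$ is finite
dimensional over $k(t)$, so it is annihilated by a non-zero polynomial in $t$ and
$u$.

Let $Q,Q'$ be as in Lemma \ref{div}. It follows that the action of $k(u)[t,t']$ on
$\Hom_{k(u)}(\mathcal G(Q),\mathcal G(Q'))$ factors through a finite dimensional
$k(u)$-algebra. In such an algebra, $t$ and $t'$ are algebraically dependent over
$k$. So this space is annihilated by a non-zero element of $k[t,t']$. By Lemma
\ref{div}, $\mathcal G$ vanishes on all non-isomorphisms $Q\to Q'$.

Decompose $W_k$ and $W'_k$ into endofinite points. Since $\mathcal G(e)\ne0$, some
component of $e$ is an isomorphism between generic modules. It factors through
$X\otimes k$, which therefore has a generic summand $Q$.

\smallskip
{\it Step 4. Conclusion.}
The endofinite module $Q|_B$ is a summand of a direct sum of copies of $X$. So it
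is itself such a sum. Hence $X$ is generic and $Q$ lies over $X$.

The bimodule $\mathbb M$ is defined over some $L$. Thus $Q=Y\otimes_Lk$ for a
$B_L$-module $Y$ of finite dimension over $L(t)$, and $Q$ is $F$-periodic. We have
$L(t)\subseteq D_Y\subseteq D_Q=k(t)$. As $Y\otimes_LL'$ is indecomposable for
every $L'$, this forces $D_Y=L(t)$. By Lemma \ref{cliff}, $D_X\otimes L$ is a
product of matrix algebras over $L(t)$. So $D_X$ is finite dimensional over its
centre, and the centre is a function field of genus zero. Its field of constants
is $\mathbb F_{q^r}$ by Theorem \ref{serial}(d). A function field of genus zero
over a finite field is rational, and (b) follows.
\end{proof}

\section{Descent and representation type}

It remains to show that descent fails for wild algebras. Let $k(s;F)$ be the
division ring of fractions of the skew polynomial ring in which
$s\lambda=\lambda^qs$. The purity argument below is a variant of the one that
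Gregory and Prest \cite{GP} use for representation embeddings.

\begin{lem}\label{wild}
If $A$ is finite dimensional and wild, there is an endofinite point $X$ of $B$
such that the integers $m_X(L)$ are unbounded.
\end{lem}

\begin{proof}
Let $\Theta$ be the Kronecker quiver with three arrows. Wildness gives a finite
dimensional $A$-$k\Theta$-bimodule $\mathbb W$ such that
$\Psi=\mathbb W\otimes_{k\Theta}-$ is exact and faithful and preserves
indecomposability of finite dimensional modules. Consider the unit
$\eta_U:U\to\Hom_A(\mathbb W,\Psi U)$. The map $\Psi\eta_U$ is a split
monomorphism. Let $U$ be finite dimensional and indecomposable, and decompose the
target of $\eta_U$ into indecomposables. Some component of $\Psi\eta_U$ is an
isomorphism, and hence so is the corresponding component of $\eta_U$. Thus
$\eta_U$ splits. Passing to direct limits, $\eta_U$ is a pure monomorphism for
every $k\Theta$-module $U$.

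By Cohn's embedding theorem \cite[Chapter 5]{Co}, the countable division algebra
$k(s;F)$ embeds in a division $\Fq$-algebra $D$ generated by two elements $a,b$.
Let $U$ be the $\Fq\Theta$-module with $D$ at both vertices, on which the arrows
act as left multiplication by $1,a,b$. Its endomorphisms are the right
multiplications by elements of $D$, so it is an endofinite point.

Write $\mathbb W=\mathbb W_L\otimes_Lk$, and put
$N=\mathbb W_L\otimes_{\Fq\Theta}U$. This module is finite dimensional over $D$.
So $N|_B=\bigoplus X_j$ with endofinite points $X_j$. We have
\[
\Hom_A(\mathbb W,\Psi(U\otimes k))=\Hom_{B_L}(\mathbb W_L,N)\otimes_Lk .
\]
As $L/\Fq$ is separable, $\Hom_{B_L}(\mathbb W_L,N)$ is an $\Fq\Theta$-summand of
$\Hom_B(\mathbb W_L,N)$. So $U$ is pure in a direct sum of copies of the modules
$\Hom_B(\mathbb W_L,X_j)$. Being a point, $U$ is a summand of
$V=\Hom_B(\mathbb W_L,X)$ for one $X=X_j$.

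Let $I$ be the quotient of $\Hom(U,V)$ by the subspace of maps which are not split
monomorphisms. It is a non-zero $\End X$-$\End U$-bimodule. Evaluation at a
non-zero element of $U$ shows that $I$ is an $\End X$-subquotient of $V$, so it
has finite length over $\End X$. Factoring out the radical of $\End X$, we embed
$D$ or its opposite in $M_n(D_X)$ for some $n$.

For $L'=\mathbb F_{q^j}$, the algebra $D\otimes L'$ contains
$L'(s;F)\otimes L'\cong M_j(L'(s^j))$, and hence a nilpotent element of index $j$.
Therefore $n\,m_X(L')\ge j$.
\end{proof}

\begin{thm}\label{main}
Let $A$ be a finite dimensional $k$-algebra with a Frobenius morphism $F$. The
following are equivalent.
\begin{itemize}
\item[(a)] $A$ is tame.
\item[(b)] For every serial point $X$ of $A^F$, the division ring $D_X$ is finite
dimensional over its centre.
\item[(c)] Lying over is a bijection between the $\Ga$-orbits of minimal points of
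$A$ and the minimal points of $A^F$.
\end{itemize}
If these conditions hold and $M$ is a non-generic serial point lying over $X$, then
$D_X\cong k^{\Ga_M}$. In particular $D_X\cong\mathbb F_{q^r}$ if $M$ has
$F$-period $r$.
\end{thm}

\begin{proof}
Theorem \ref{schur} shows that (a) implies (b). By Theorem \ref{serial}, the map
in (c) is always defined and injective. If (b) holds, it is surjective by
Proposition \ref{image}. If $A$ is not tame, it is wild by Drozd's theorem
\cite{Dr}, and (c) fails by Lemma \ref{wild} and Proposition \ref{image}.

For the last assertion, Theorem \ref{serial}(b) shows that $X$ lies under no
generic module. So $D_X$ is a subfield of $k$ by Theorem \ref{schur}, and Theorem
\ref{serial}(d) identifies it.
\end{proof}

\begin{rems}
(1) For finite dimensional modules, a twist-invariant isomorphism class always
contains an $F$-stable module \cite[Proposition 4.3]{DD}. This fails for generic
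modules, even over tame algebras. Let $L=\mathbb F_{q^m}$ with $m>1$, and let $B$
be the hereditary algebra with two simple modules given by the $L$-$L$-bimodule
$L\oplus{}_FL$. Its generic module $X$ has $D_X=L(s;F)$, which has degree $m$ over
its centre $\Fq(s^m)$. The generic $A$-module $Q$ over $X$ therefore has period
$1$. But $Q\cong X'\otimes k$ would force $X'\cong X$, whereas $X\otimes L$ is
decomposable.

(2) Theorem \ref{period} tells us, class by class, where all points are periodic.
We have not determined which tame algebras satisfy the conclusion of Corollary
\ref{whole}.
\end{rems}

Our proof that $D_X$ is algebraic in Theorem \ref{schur}(a) gives no bound on its
degree. We expect the following, which would allow one to replace the
$\Ga$-orbits in Theorem \ref{main}(c) by finite $F$-orbits.

\begin{con}
Over a finite dimensional tame algebra with a Frobenius morphism $F$, every
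minimal point is $F$-periodic.
\end{con}

\end{document}
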